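\documentclass[]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{construction}[lemma]{Construction}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}

\title[Groups from hermitian cubic norm structures]{Groups from hermitian cubic norm structures: a short proof of Smet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

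\begin{document}

\begin{abstract}
Smet attached two unipotent groups of automorphisms of a $5$-graded Lie algebra to each well behaved hermitian cubic norm structure over a commutative ring. He proved that these groups and the Lie algebra can be recovered from the group they generate. We give a short, self-contained proof, based on an action of $\SL_3$, one computed commutator, and the orbit of one root vector.
\end{abstract}

\maketitle

\section{Introduction}

Over a field of characteristic not $2$ or $3$, Allison \cite{All78,All79} associated a $5$-graded Lie algebra $\LL(\B)=L_{-2}\oplus\dots\oplus L_2$ with every structurable algebra $\B$. De Medts \cite{DM19} showed how structurable algebras of skew dimension one arise from hermitian cubic norm structures, and Smet \cite{Smet} carried these constructions over to an arbitrary commutative ring $R$. In that generality the exponential series is unavailable, so it is not clear how to integrate $L_1\oplus L_2$ to a group of automorphisms. Smet's main result says that this can be done, and that the resulting groups are controlled by the grading.

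\begin{thm*}[A]
Let $\B$ be the structurable algebra of a well behaved hermitian cubic norm structure over $K/R$, and put $L=\LL(\B)$. There are group functors $S\mapsto G^\pm(S)\subset \Aut_S(L\otimes S)$ on the category of $R$-algebras with the following properties, where $G(S)=\langle G^+(S),G^-(S)\rangle$:
\begin{enumerate}
\item $L\otimes S\cong \Lie(G^-)(S)\oplus (L_0\otimes S)\oplus \Lie(G^+)(S)$,
\item $G^\pm(S)=\{1+g_1+g_2+g_3+g_4\in G(S) : g_i \text{ has degree } \pm i\}$,
\item $[\Lie(G)(R),\Lie(G)(R)]\cong L$.
\end{enumerate}
\end{thm*}

We prove this as Theorem \ref{thm: main}, together with the explicit parametrization of $G^\pm$ found in \cite{Smet}. The proof includes the fact that $\LL(\B)$ is a Lie algebra. It uses no result on structurable algebras, Jordan pairs or Kantor pairs.

\subsection*{Earlier work}
The only previous proof of Theorem (A) that we know is the one in \cite{Smet}. It first treats the split case, that of cubic norm pairs, where $L$ is graded by a root system of type $G_2$. The root groups come from divided power representations of Jordan pairs, and are checked to be automorphisms one root space at a time. Their commutator relations and Faulkner's exponential property \cite{Fau00} are then used to reorder products in $G^+G^-$ over power series rings. Statement (2) follows by an induction over nilpotent extensions.

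De Medts and Wiedemann \cite{DMW} have since given another construction of a $G_2$-graded Lie algebra and its root groups for cubic norm pairs, by explicit formulas and direct verification. Their main theorems concern root gradings and do not include (2).

\subsection*{The simplifications}
Like \cite{Smet}, we begin with the split case and finish by descent. In between, we proceed differently in three places.

First, we present $L$ so that $\SL_3$ visibly acts on it. This supplies the long root groups and leaves one short root automorphism to be constructed. We take it in degree $0$, where the obstruction is a \emph{symmetric} trilinear map and only two cases need checking.

Second, the commutator relations inside $G^+$ hold for a formal reason (Lemma \ref{lem: formal}). Only one further commutator is needed, and it is found by evaluating on a generator $f$ of $L_{-2}$.

Third, we never reorder products in $G^+G^-$, and we need no relation between opposite short root groups. We show instead that a point of the orbit $Gf$ whose $f$-coordinate is $1$ already lies in $G^+f$. This immediately gives (2).

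\subsection*{Sources of the ideas}
In characteristic $0$, the presentation we use is the $\mathbb{Z}/3$-graded model going back to Freudenthal; see Rumelhart \cite{Rum97} and Pollack \cite{Pol20}, who compares it with the $5$-graded one. For its relation to structurable algebras over fields, see \cite{BE12,DMS}. The maps $\rho_a$ below are classical automorphisms of Freudenthal triple systems \cite{Bro69}, and they are also the starting point of \cite{Smet}. Over fields, the orbit $G^+f$ is familiar from the theory of extremal elements \cite{DMM}. Lemma \ref{lem: step} adapts the usual reduction to a simple root in Chevalley groups \cite{Ste}. The device of inserting a variable into a word in the generators also occurs in \cite{Smet}.

\subsection*{Outline}
Section \ref{sec: defs} contains the definitions. Section \ref{sec: split} constructs the Lie algebra and the groups for cubic norm pairs, and proves (2) for them. Section \ref{sec: herm} descends to the hermitian case and computes the Lie algebras of the groups.

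\subsection*{Notation}
The ring $R$ and all $R$-algebras $S$ of scalars are commutative, associative and unital. Tensor products are over $R$, and $M_S=M\otimes S$. For a functor $H$ with $H(S)\subset\Aut_S(L_S)$, we identify $\Lie(H)(S)$ with the set of $D\in\End_S(L_S)$ such that $1+\eta D\in H(S[\eta])$, where $\eta^2=0$.

\section{Hermitian cubic norm structures and cubic norm pairs}\label{sec: defs}

\subsection{The objects of the theorem}
Here we recall the definitions of \cite{Smet}.

Let $K$ be a quadratic \'etale $R$-algebra with conjugation $\alpha\mapsto\bar\alpha$. We use the following standard facts \cite[19.19, 19.36]{GPR}: $K$ is projective of rank $2$, hence faithfully flat, and $\alpha\otimes\beta\mapsto(\alpha\beta,\bar\alpha\beta)$ is an isomorphism $K\otimes K\to K\times K$. The trace $K\to R$, $\alpha\mapsto\alpha+\bar\alpha$, is surjective, because it becomes so after tensoring with $K$. Its kernel $\mathcal{S}$ therefore commutes with scalar extension.

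\begin{definition}
A \emph{hermitian cubic norm structure} over $K/R$ is a $K$-module $\J$ with a cubic form $N:\J\to K$ (a polynomial law), a hermitian form $T$ which is linear in its first argument, and an $R$-quadratic map $\sharp:\J\to\J$. One requires that $(\alpha p)^\sharp=\bar\alpha^2p^\sharp$, that $p\times q=(p+q)^\sharp-p^\sharp-q^\sharp$ is antilinear in $p$ and $q$, and that over all scalar extensions of $R$
\begin{enumerate}
\item[(H1)] $T(p,q^\sharp)$ is the part of $N(p+q)$ that is linear in $p$,
\item[(H2)] $p^{\sharp\sharp}=N(p)p$,
\item[(H3)] $(p^\sharp\times q)\times p=\overline{N(p)}q+T(q,p)p^\sharp$,
\item[(H4)] $N(T(p,q)p-p^\sharp\times q)=N(p)^2\overline{N(q)}$.
\end{enumerate}
It is \emph{well behaved} if moreover $\overline{N(p^\sharp)}=N(p)^2$ over all scalar extensions.
\end{definition}

By (H1), $T(p,p^\sharp)=3N(p)$ and $T(p,q\times q')$ is symmetric in its three arguments. We shall not use (H4).

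\begin{construction}
The structurable algebra of $\J$ is $\B=K\oplus\J$, with
\[(\alpha+p)(\beta+q)=\bigl(\alpha\beta+T(p,q)\bigr)+\bigl(\alpha q+\bar\beta p+p\times q\bigr),\qquad \overline{\alpha+p}=\bar\alpha+p.\]
Write $\ell_x$ for left multiplication by $x$, and put $V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y$. For $x=\alpha+p$ and $y=\beta+q$, expanding the products gives
\begin{equation}\label{eq: V}
\begin{aligned}
V_{x,y}&=\ell_{\alpha q+\beta p+p\times q}+\Delta,\quad\text{where for $\mu\in K$ and $c\in\J$}\\
\Delta\mu&=\bigl(2\alpha\bar\beta-\bar\alpha\beta+T(q,p)\bigr)\mu,\\
\Delta c&=\bigl(\bar\alpha\beta+T(p,q)\bigr)c+T(c,q)p-(c\times p)\times q-T(c,p)q+(c\times q)\times p.
\end{aligned}
\end{equation}

Let $L_{\pm1}=\{x_\pm:x\in\B\}$ be two copies of $\B$. For $\mu\in\mathcal{S}$, let $\ell^\pm_\mu$ be the endomorphism $x_\mp\mapsto(\mu x)_\pm$, $x_\pm\mapsto 0$ of $L_1\oplus L_{-1}$. Define endomorphisms of this module by
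\[[x_+,y_-]=(-V_{x,y},V_{y,x}),\qquad [x_\pm,y_\pm]=\ell^\pm_{y\bar x-x\bar y}.\]
Let $L_0$ be the span of the $[x_+,y_-]$, and let $L_{\pm2}=\{\ell^\pm_\mu:\mu\in\mathcal{S}\}$. Then $L=\LL(\B)$ is $\bigoplus_{i=-2}^2L_i$. Its remaining brackets are given by commutators of endomorphisms, evaluation of endomorphisms, and antisymmetry. We prove below that $L$ is a Lie algebra. The flip $x_\pm\mapsto x_\mp$ then extends to an automorphism $\omega$ which reverses the grading.

The groups $G^\pm(S)$ will be parametrized by the group
\[U(S)=\{(\alpha+p,\ \mu+\alpha p+p^\sharp)\in\B_S\times\B_S:\mu+\bar\mu=\alpha\bar\alpha+T(p,p)\},\]
where $\alpha,\mu\in K_S$ and $p\in\J_S$, with product $(x,y)(x',y')=(x+x',y+y'+x\bar x')$.
\end{construction}

\begin{remark}\label{rem: projective}
If $S$ is projective as an $R$-module, then $\LL(\B)_S=\LL(\B_S)$. Indeed, $S$ is flat and $\End(M)\otimes S\to\End_S(M_S)$ is injective for every module $M$.
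\end{remark}

\subsection{Cubic norm pairs}
Suppose that $\J$ is well behaved and \emph{split}, meaning that $K=Rt\oplus R\bar t$ for an idempotent $t$ with $\bar t=1-t$. Put $J=t\J$ and $J'=\bar t\J$. Then $J^\sharp\subset J'$, $J'^\sharp\subset J$, $J\times J'=0$ and $T(J,J)=T(J',J')=0$. For $a\in J$ and $b\in J'$, define $n(a)$, $n(b)$ and $(a|b)=(b|a)$ in $R$ by
\[N(a)=n(a)t,\qquad N(b)=n(b)\bar t,\qquad T(a,b)=(a|b)t.\]
With these maps, $(J,J')$ is a well behaved \emph{cubic norm pair}. For $a,c\in J$ and $b\in J'$, the axioms and a linearisation of (H2) give
\begin{gather}
n(a+c)=n(a)+(c|a^\sharp)+(a|c^\sharp)+n(c),\qquad (a|a^\sharp)=3n(a),\label{eq: norm}\\
a^{\sharp\sharp}=n(a)a,\qquad a^\sharp\times(a\times c)=n(a)c+(c|a^\sharp)a,\label{eq: adj}\\
(a^\sharp\times b)\times a=n(a)b+(a|b)a^\sharp,\label{eq: cross}\\
n(a^\sharp)=n(a)^2.\label{eq: wb}
\end{gather}
The same identities hold with $J$ and $J'$ interchanged.

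In $\End(J)\times\End(J')$, put $\iota=(1,-1)$ and define $\partial_{a,b}$ by
\[\partial_{a,b}\,c=(c|b)a-(a\times c)\times b,\qquad \partial_{a,b}\,b'=-(a|b')b+(b\times b')\times a.\]
Both change sign when $J$ and $J'$ are interchanged. By \eqref{eq: adj} and \eqref{eq: cross},
\begin{equation}\label{eq: partial}
\partial_{a,a^\sharp}=-n(a)\iota.
\end{equation}

\section{The Lie algebra and the groups of a cubic norm pair}\label{sec: split}

Throughout this section, $\J$ is split and well behaved. The letters $a,c$ denote elements of $J$, and $b$ denotes an element of $J'$, also when primed.

\subsection{Construction of the Lie algebra}
We build a Lie algebra on which $\SL_3$ acts, and then find $\LL(\B)$ inside it.

\begin{construction}
Let $F=R^3$ have basis $v_1,v_2,v_3$, and let $w_1,w_2,w_3$ be the dual basis of $F^*$. The cross products are the alternating maps with $v_i\wedge v_j=w_k$ and $w_i\wedge w_j=v_k$ for $(i,j,k)$ cyclic. For $v\in F$ and $w\in F^*$, let $vw\in\mathfrak{gl}_3(R)$ be the map $v'\mapsto w(v')v$. Thus $E_{ij}=v_iw_j$ sends $v_j$ to $v_i$ and $w_i$ to $-w_j$.

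Let $\mathfrak{d}$ be the Lie algebra of all $A+\partial\in\mathfrak{gl}_3(R)\oplus(\End(J)\times\End(J'))$ such that
\begin{equation}\label{eq: d}
\begin{aligned}
0&=(\partial a|b)+(a|\partial b),\\
\partial(a\times a')&=\partial a\times a'+a\times\partial a'+\tr(A)\,a\times a',\\
\partial(b\times b')&=\partial b\times b'+b\times\partial b'-\tr(A)\,b\times b'.
\end{aligned}
\end{equation}
It acts on $F\otimes J$ and $F^*\otimes J'$, and its central element $I-\iota$ acts as $0$. Put
\[\g=\mathfrak{d}/R(I-\iota)\ \oplus\ (F\otimes J)\ \oplus\ (F^*\otimes J').\]
Writing $va$ for $v\otimes a$ and $wb$ for $w\otimes b$, we complete the bracket by
\begin{gather*}
[va,v'a']=(v\wedge v')(a\times a'),\qquad [wb,w'b']=(w\wedge w')(b\times b'),\\
[va,wb]=-(a|b)\,vw-w(v)\,\partial_{a,b}.
\end{gather*}
The construction is invariant under $\SL_3(R)$. It is also symmetric in $J$ and $J'$: the map
\[\theta:\quad v_ia\mapsto w_ia,\quad w_ib\mapsto v_ib,\quad A+\partial\mapsto-A^{\top}+\partial\]
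identifies $\g$ with the corresponding object for $(J',J)$.
\end{construction}

\begin{lemma}
The bracket is well defined and makes $\g$ a Lie algebra.
\begin{proof}
To see that $[va,wb]\in\mathfrak{d}$, we need that $\partial_{a,b}$ satisfies \eqref{eq: d} with $(a|b)$ in place of $\tr(A)$. The first condition follows from the symmetry of $T(p,q\times q')$. The second is the full linearisation of \eqref{eq: cross} in $a$, and the third follows by interchanging $J$ and $J'$.

We have $Av\wedge v'+v\wedge Av'=A(v\wedge v')+\tr(A)\,v\wedge v'$, and dually with $-\tr(A)$. Hence \eqref{eq: d} makes the first two brackets $\mathfrak{d}$-equivariant. The third is equivariant too, since the traces cancel in a double cross product. So the Jacobi identity holds if one argument is in $\mathfrak{d}$. Up to $\theta$, two cases remain. First,
\[[[va,wb],v'c]=-(a|b)w(v')\,vc-(c|b)w(v)\,v'a+w(v)\,v'\bigl((a\times c)\times b\bigr).\]
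The sum of the first two terms is symmetric in $va$ and $v'c$. Since $(v\wedge v')\wedge w=w(v)v'-w(v')v$, we get $[[va,wb],v'c]-[[v'c,wb],va]=[[va,v'c],wb]$. Second, Cramer's rule and the full linearisation of \eqref{eq: partial} give
\[\sum_{\text{cyclic}}[va,[v'a',v''a'']]=-\det(v,v',v'')\,(a|a'\times a'')\,(I-\iota)=0.\qedhere\]
\end{proof}
\end{lemma}

Give $v_iJ$, $w_iJ'$ and $RE_{ij}$ ($i\neq j$) the \emph{weights} $\gamma_i$, $-\gamma_i$ and $\gamma_i-\gamma_j$, subject to $\gamma_1+\gamma_2+\gamma_3=0$. We call these twelve modules the \emph{root spaces}. Elements $A+\partial$ with $A$ diagonal have weight $0$. This is a $\mathbb{Z}^2$-grading of $\g$, and $(\gamma_1,\gamma_2,\gamma_3)\mapsto(1,0,-1)$ coarsens it to a grading $\g=\bigoplus_{i=-2}^2\g_i$ by \emph{degree}. Put
\[e=E_{13},\qquad f=E_{31},\qquad h=[e,f]=E_{11}-E_{33}.\]
Then $\g_2=Re$, $\g_{-2}=Rf$, and $\ad h$ is multiplication by $i$ on $\g_i$.

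Write $(r,a,b,s)$ for $r\bar t+a+b+st\in\B$. For $x=(r,a,b,s)$, we identify
\[x_+=rE_{12}+v_1a+w_3b+sE_{23},\qquad x_-=-rE_{32}+v_3a+w_1b-sE_{21},\]
so that $L_{\pm1}=\g_{\pm1}$. The flip $\omega$ is then induced by the element $v_1\leftrightarrow v_3$, $v_2\mapsto-v_2$ of $\SL_3(\mathbb{Z})$.

\begin{lemma}\label{lem: model}
This identifies $\LL(\B)$ with the subalgebra of $\g$ generated by the root spaces. In particular, $\LL(\B)$ is a Lie algebra, graded by weights, on which $\SL_3(R)$ acts.
\begin{proof}
For $x=(r,a,b,s)$ and $y=(r',a',b',s')$, the definition of $\g$ gives
\begin{align}
[x_+,y_+]&=\langle x,y\rangle e,\quad\text{where }\langle x,y\rangle=rs'-sr'-(a|b')+(a'|b),\notag\\
[x_+,y_-]&=v_2(sa'+s'a+b\times b')-w_2(rb'+r'b+a\times a')+\partial_{a',b}-\partial_{a,b'}\label{eq: bracket}\\
&\qquad+\diag\bigl(-rs'-(a|b'),\ rs'-sr',\ sr'+(a'|b)\bigr).\notag
\end{align}
The first line agrees with $\LL(\B)$, since $e$ acts as $\ell^+_{t-\bar t}$ and $y\bar x-x\bar y=\langle x,y\rangle(t-\bar t)$.

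On $\g_1\cong\B$ we have $\ad v_2a=-\ell_a$ and $\ad w_2b=\ell_b$. So the first two terms of \eqref{eq: bracket} act as minus the left multiplication in \eqref{eq: V}. Write the rest as $\partial+\diag(d_1,d_2,d_3)$. It acts on $R\bar t$, $J$, $J'$, $Rt$ as
\[d_1-d_2,\qquad \partial+d_1,\qquad\partial-d_3,\qquad d_2-d_3,\]
and this is $-\Delta$. Thus $[x_+,y_-]$ acts on $\g_1$ as $-V_{x,y}$. Applying $\omega$ gives its action on $\g_{-1}$, as well as $[x_-,y_-]=\langle x,y\rangle f$.

Next, $\g_0$ acts faithfully on $\g_1$. An element that kills $E_{12}$ and $E_{23}$ has weight $0$ and a scalar matrix part, so it can be written as $0+\partial$. If it also kills $v_1J$ and $w_3J'$, then $\partial=0$. Hence $\LL(\B)$ is the subalgebra generated by $\g_{\pm1}$, and by \eqref{eq: bracket} it contains all root spaces.
\end{proof}
\end{lemma}

\subsection{Root automorphisms}
For a long root, we let $\exp(rE_{ij})$ be the action of $I+rE_{ij}\in\SL_3(R)$. For the short roots we start from the maps $\rho_a\in\End(\B)$ given by
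\[\rho_a(r,c,b,s)=\bigl(r,\ c+ra,\ b+a\times c+ra^\sharp,\ s+(a|b)+(c|a^\sharp)+rn(a)\bigr).\]
By \eqref{eq: norm}, $\rho_a\rho_c=\rho_{a+c}$. In particular, $\rho_a$ commutes with $\ell_c$, which is the part of $\rho_c$ linear in $c$. Note that $\ad f:L_1\to L_{-1}$ is the bijection
\[(r,a,b,s)_+\mapsto(-r,a,-b,s)_-,\]
with inverse $\ad e$.

\begin{lemma}\label{lem: short}
There is a unique automorphism $\exp(-v_2a)$ of $L$ that fixes $e$ and $f$ and acts on $L_1$ as $\rho_a$.
\begin{proof}
Identify $L_1$ with $\B$ and write $\rho=\rho_a$. Put $x\circ y=[x,[f,y]]$ and $\{x,y,z\}=[x\circ y,z]$. Thus $x\circ y$ is \eqref{eq: bracket} with the signs of $r'$ and $b'$ reversed. The Jacobi identity gives
\[\{x,y,z\}-\{y,x,z\}=-\langle x,y\rangle z,\qquad \{x,y,z\}-\{z,y,x\}=\langle x,z\rangle y.\]
The map $\rho$ preserves $\langle\cdot,\cdot\rangle$, as one reads off from
\[\rho\bar t=(1,a,a^\sharp,n(a)),\quad\rho c=(0,c,a\times c,(c|a^\sharp)),\quad \rho b=(0,0,b,(a|b)),\quad\rho t=t.\]
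Hence the trilinear map $\delta(x,y,z)=\rho\{x,y,z\}-\{\rho x,\rho y,\rho z\}$ is symmetric. It vanishes in the following two cases.
\begin{enumerate}
\item[(i)] If $x,y\in J'\oplus Rt$ have $J'$-components $b,b'$, then $x\circ y=\rho x\circ\rho y=-v_2(b\times b')$. This acts as $\ell_{b\times b'}$, which commutes with $\rho$.
\item[(ii)] If $x=\bar t$ and $y\in R\bar t\oplus J$, then $x\circ y=0=\rho x\circ\rho y$. Indeed, by \eqref{eq: adj} the components in $v_2J$ and $w_2J'$ vanish, leaving
\[\rho\bar t\circ\rho\bar t=2\partial_{a,a^\sharp}+2n(a)I,\qquad \rho\bar t\circ\rho c=\partial_{c,a^\sharp}+\partial_{a,a\times c}+(c|a^\sharp)I.\]
Both are multiples of $I-\iota$, by \eqref{eq: partial} and its linearisation.
\end{enumerate}
By symmetry, (i) and (ii) give $\delta(\bar t,\cdot,\cdot)=0$. Since $[v_2c,f]=0$, the map $\ell_c$ is a derivation of $\{\cdot,\cdot,\cdot\}$. It commutes with $\rho$, so it is a derivation of $\delta$. Applying it to $\delta(\bar t,y,z)=0$ yields $\delta(c,\cdot,\cdot)=0$. Together with (i), this shows that $\delta=0$.

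Extend $\rho$ to $L_1\oplus L_{-1}$ by $[f,x]\mapsto[f,\rho x]$. It then commutes with $\ad e$ and $\ad f$. Since $[[f,x],[f,y]]=-\langle x,y\rangle f$ and $[x\circ y,[f,z]]=[f,\{y,x,z\}]$, it preserves all triple brackets. So it extends to $L$, acting by conjugation on $L_{-2}\oplus L_0\oplus L_2\subset\End(L_1\oplus L_{-1})$. The extension is unique because $L_1$ and $f$ generate $L$.
\end{proof}
\end{lemma}

\begin{construction}
Let $\mathcal{W}$ be the group of signed permutation matrices in $\SL_3(\mathbb{Z})$. The stabilizer of $\{\pm v_2\}$ is generated by $\exp(e)\exp(-f)\exp(e)$ and $\omega$. The first of these fixes $v_2$ and commutes with $\exp(v_2a)$, since it acts on $L_1\oplus L_{-1}$ as a polynomial in $\ad e$ and $\ad f$. The second conjugates $\exp(v_2a)$ to $\exp(-v_2a)$, since $\exp(v_2a)x_\pm=(\rho_{\mp a}x)_\pm$. We can therefore define $\exp(z)$ for $z$ in any root space by requiring
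\[m\exp(z)m^{-1}=\exp(mz)\qquad\text{for $m\in\mathcal{W}$ and for $m=\theta$}.\]
On a root space of weight $\gamma$, the map $\exp$ is a homomorphism, and
\[\exp(z)=1+\ad z+\cdots,\]
where the $i$-th term after $1$ has weight $i\gamma$ and is homogeneous of degree $i$ in $z$.

Now let $z$ lie in a root space of $L_S$. Write $S$ as a quotient of a polynomial ring over $R$ and lift $z$. By Remark \ref{rem: projective} the lift has an exponential, and this induces an automorphism $\exp(z)$ of $L_S$. It is independent of the choices and natural in $S$. To see this, we may assume $z\in Se$ or $z\in v_2J_S$, and then the action on the generators $(L_{\pm1})_S$ is given by a formula in $z$. The properties above pass to $L_S$.

We write $X_{ij}$, $X_i$ and $X_i'$ for the groups $\exp(SE_{ij})$, $\exp(v_iJ_S)$ and $\exp(w_iJ'_S)$. From now on, all elements have coefficients in $S$.
\end{construction}

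\begin{lemma}\label{lem: formulas}
If $(i,j,k)$ is a permutation of $(1,2,3)$ with sign $\epsilon$, then
\begin{enumerate}
\item[(a)] $\exp(v_ja)E_{ij}=E_{ij}-v_ia+\epsilon\,w_ka^\sharp-\epsilon\,n(a)E_{jk}$,
\item[(b)] $\exp(w_jb)E_{ji}=E_{ji}+w_ib-\epsilon\,v_kb^\sharp-\epsilon\,n(b)E_{kj}$,
\item[(c)] $\exp(v_ja)v_ic=v_ic-\epsilon\,w_k(a\times c)+\epsilon\,(c|a^\sharp)E_{jk}$,
\item[(d)] $\exp(v_ja)w_jb=w_jb+[v_ja,w_jb]+v_j\bigl((a|b)a-a^\sharp\times b\bigr)$.
\end{enumerate}
\begin{proof}
After a cyclic permutation we have $j=2$. For $i=1$, (a) and (c) restate the definition of $\rho_{-a}$, and applying $\ad f$ gives the case $i=3$. Applying $\theta$ to (a) gives (b). In (d), only the term of weight $\gamma_2$ needs to be found. Since $w_2b=[w_3b,E_{32}]$, it is the term of that weight in
\[[\,w_3b-(a|b)E_{23},\ E_{32}-v_3a-w_1a^\sharp+n(a)E_{21}\,].\qedhere\]
\end{proof}
\end{lemma}

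\subsection{Commutator relations}
Call $g\in\Aut_S(L_S)$ \emph{unitriangular} if $g=1+g_1+g_2+g_3+g_4$ with $g_i$ of degree $i$. We begin with two formal properties of such automorphisms.

\begin{lemma}\label{lem: formal}
Let $g$ and $g'$ be unitriangular.
\begin{enumerate}
\item If $gf=g'f$, then $g=g'$.
\item If $g_1=\ad x$ and $g_1'=\ad y$ with $x,y\in(L_1)_S$, then $gg'=\exp([x,y])g'g$.
\end{enumerate}
\begin{proof}
(1) We may assume $g'=1$. Then $g$ fixes $e$ and $f$, hence $h$. For $x\in(L_1)_S$, write $gx=x+\lambda e$. Applying $g$ to $[h,x]=x$ gives $2\lambda=\lambda$. So $g$ fixes $(L_1)_S$ and $f$, which generate $L_S$.

(2) Put $z=[x,y]$. The degree $3$ parts of $g\ad(y)=\ad(y+z)g$ and $g'\ad(x)=\ad(x-z)g'$ are
\[g_2g_1'-g_1'g_2=\ad(z)g_1,\qquad g_1g_2'-g_2'g_1=\ad(z)g_1'.\]
Also $g_1g_1'-g_1'g_1=\ad z$. Hence $gg'$ and $\exp(z)g'g$ agree in degrees at most $3$, and so they agree on the generators $(L_{\pm1})_S$.
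\end{proof}
\end{lemma}

\begin{definition}
Let $G^+(S)$ be generated by the root groups $X_{12},X_1,X_3',X_{23},X_{13}$ of positive degree. Put $G^-(S)=\omega G^+(S)\omega$ and $G(S)=\langle G^+(S),G^-(S)\rangle$.

A unitriangular $g$ has \emph{label} $(x,y)\in\B_S\times\B_S$ if $g_1=\ad x_+$ and
\[g_2z_-=\bigl((x\bar z)x-yz\bigr)_+\quad\text{for all }z\in\B_S.\]
There is at most one label, as one sees by evaluating $g_1$ on $h$ and taking $z=1$.
\end{definition}

\begin{remark}\label{rem: symmetry}
Replacing $t$ by $\bar t$ gives a second model of $L$, built on $(J',J)$. The formulas for $x_\pm$ show that the change of model is $\omega\theta$. This map respects degrees and exponentials, so $G^\pm$ is unchanged. It replaces $f$ by $-f$, and it interchanges $X_{12}$ with $X_{23}$, $X_1$ with $X_3'$, and $X_{21}$ with $X_{32}$.
\end{remark}

\begin{lemma}\label{lem: label}
Every $g\in G^+(S)$ has a label, and this defines an isomorphism $G^+(S)\to U(S)$. The elements with $g_1=0$ form $X_{13}$.
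\begin{proof}
Labels multiply as in $U(S)$, because
\[[x_+,[x'_+,z_-]]=(V_{x',z}x)_+=\bigl((x'\bar z)x+(x\bar z)x'-(x\bar x')z\bigr)_+.\]
The matrices $\exp(\lambda e)$ and $\exp(rE_{12})$ have labels $(0,-\lambda(t-\bar t))$ and $(r\bar t,0)$. For $g=\exp(v_1a)$, Lemma \ref{lem: formulas} shows that $g_2$ sends
\[t_-\mapsto (a^\sharp)_+,\qquad b_-\mapsto\bigl((a|b)a-a^\sharp\times b\bigr)_+,\qquad c_-\mapsto(c|a^\sharp)\bar t_+,\]
and $g_2\bar t_-=0$ by weights. So $g$ has label $(a,a^\sharp)$. By Remark \ref{rem: symmetry}, all generators have labels in $U(S)$, and we get a homomorphism $G^+(S)\to U(S)$.

By Lemma \ref{lem: formal}(2), $X_{13}$ is central in $G^+(S)$ with abelian quotient. So the elements of $G^+(S)$ are the products
\[\exp(rE_{12})\exp(v_1a)\exp(w_3b)\exp(sE_{23})\exp(\lambda e),\]
and such a product has $x=(r,a,b,s)$. Thus $g\mapsto x$ is onto $\B_S$ with kernel $X_{13}$. This kernel maps bijectively onto the kernel of $U(S)\to\B_S$, $(x,y)\mapsto x$.
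\end{proof}
\end{lemma}

The next lemma is the only place where well-behavedness is used.

\begin{lemma}\label{lem: commutator}
With $n=n(a)$, we have
\begin{multline*}
\exp(rE_{12})\exp(v_2a)\exp(-rE_{12})\exp(-v_2a)\\
=\exp(rv_1a)\exp(-r^2ne)\exp(rnE_{23})\exp(-rw_3a^\sharp).
\end{multline*}
\begin{proof}
Call the left hand side $g$. Since $X_2$ preserves degrees, both sides are unitriangular. By Lemma \ref{lem: formal}(1) it suffices to compare them on $f$, which we do with Lemma \ref{lem: formulas}. From $\exp(-rE_{12})f=f+rE_{32}$ we get
\begin{align*}
gf&=f+r\exp(rE_{12})(-v_3a-w_1a^\sharp+nE_{21})\\
&=\bigl(f-rv_3a+r^2w_2a^\sharp-r^3nE_{12}\bigr)-rw_1a^\sharp+rnE_{21}+r^2n(E_{11}-E_{22}).
\end{align*}
The first four terms form $\exp(rv_1a)f$. By \eqref{eq: norm}, \eqref{eq: adj} and \eqref{eq: partial}, $\exp(-rv_1a)$ sends
\begin{align*}
w_1a^\sharp&\mapsto w_1a^\sharp+rn(3E_{11}-I)+r^2n\,v_1a,\\
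E_{21}&\mapsto E_{21}+rv_2a-r^2w_3a^\sharp-r^3ne,\\
E_{11}-E_{22}&\mapsto E_{11}-E_{22}+rv_1a.
\end{align*}
Therefore
\begin{equation}\label{eq: value}
\exp(-rv_1a)gf=f-rw_1a^\sharp+rnE_{21}+r^2n(v_2a-h)-r^3n\,w_3a^\sharp-r^4n^2e.
\end{equation}
On the other hand, \eqref{eq: adj} and \eqref{eq: wb} give
\[\exp(-rw_3a^\sharp)f=f-rw_1a^\sharp+r^2n\,v_2a-r^3n^2E_{23}.\]
Applying $\exp(rnE_{23})$ adds $rnE_{21}$. Finally, $\exp(\lambda e)$ fixes $v_2$ and $E_{23}$ and sends
\[f\mapsto f+\lambda h-\lambda^2e,\qquad w_1\mapsto w_1-\lambda w_3,\qquad E_{21}\mapsto E_{21}-\lambda E_{23}.\]
For $\lambda=-r^2n$ the result is \eqref{eq: value}.
\end{proof}
\end{lemma}

\subsection{The main theorem in the split case}
We now study the orbit of $f$. For $z\in L_S$, let $\kappa(z)f$ be its component of degree $-2$, and put
\[\Omega(S)=S^\times\cdot G^+(S)f.\]

\begin{lemma}\label{lem: step}
Let $z\in\Omega(S)$ and $u\in G^+(S)\cup X_{21}\cup X_{32}$. If $\kappa(uz)$ is invertible, then $uz\in\Omega(S)$.
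\begin{proof}
By Remark \ref{rem: symmetry}, we only need to consider $u\in X_{21}$. Write $G^+$ for $G^+(S)$, and choose $\tau\in\mathcal{W}$ that interchanges the indices $1$ and $2$.

We first show that $X_2$ normalizes $G^+$. Let $H$ be the intersection of all $X_2$-conjugates of $G^+$. By Lemma \ref{lem: formal}(2), $X_1$ normalizes $\langle X_3',X_{13},X_{23}\rangle$. Conjugating by $\tau$, we see that $X_2$ does too, so this group lies in $H$. Lemma \ref{lem: commutator} shows that $X_{12}\subset H$. As $X_2$ normalizes $H$, the commutator in that lemma lies in $H$, and taking $r=1$ gives $X_1\subset H$. Hence $H=G^+$.

Let $P=\langle X_1,X_2,X_3',X_{13},X_{23}\rangle$. It is normalized by $X_{12}$, by Lemmas \ref{lem: formal}(2) and \ref{lem: commutator}. It is also normalized by $\tau$, and hence by $X_{21}$. Since $G^+\subset PX_{12}\subset G^+X_2$ and $X_2$ fixes $f$, we get
\[G^+f=PX_{12}f=P(f+SE_{32}).\]
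As $P$ preserves $\kappa$, it follows that
\[\Omega(S)=\{z\in P(Sf+SE_{32}):\kappa(z)\in S^\times\}.\]
Now $X_{21}$ stabilizes $Sf+SE_{32}$ and normalizes $P$, so it stabilizes $P(Sf+SE_{32})$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm: split}
If $g\in G(S)$ and $\kappa(gf)=1$, then $gf\in G^+(S)f$. Consequently, $G^+(S)$ is the set of unitriangular elements of $G(S)$.
\begin{proof}
For $z\in L_S$, let $\chi(z)$ be the coefficient of $E_{12}$ in $[z,E_{12}]$. It depends only on the degree $0$ component of $z$, and $\chi(h)=1$. Call $z$ \emph{reduced} if $\kappa(z)=1$, its component of degree $-1$ is zero, and $\chi(z)=0$. Every $z$ with $\kappa(z)=1$ can be made reduced by an element of $G^+(S)$. Namely, since $x\mapsto[x_+,f]$ is a bijection onto $(L_{-1})_S$, we can first remove the component of degree $-1$, and then $\exp(\lambda e)$ adds $\lambda$ to $\chi$. For the same reasons, and by Lemma \ref{lem: label}, $f$ is the only reduced element of $\Omega(S)$.

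The matrix $\omega\in\SL_3(\mathbb{Z})$ is a product of elements of $X_{12},X_{23},X_{21},X_{32}$. So we can write $g=\exp(z_m)\cdots\exp(z_1)$, with each $z_i$ in a root space of positive degree, in $SE_{21}$, or in $SE_{32}$. Introduce a variable $\xi$ and put
\[y_i=\exp(\xi z_i)\cdots\exp(\xi z_1)f\in L_{S[\xi]}.\]
All $\kappa(y_i)$ lie in the multiplicative set $\Sigma=1+\xi S[\xi]$, so they are invertible in $S''=\Sigma^{-1}S[\xi]$. By Lemma \ref{lem: step} and induction, $y_m\in\Omega(S'')$.

Put $\pi=\kappa(y_m)$ and $S'=S[\xi][\pi^{-1}]$. Choose $u\in G^+(S')$ such that $\pi^{-1}uy_m$ is reduced. Over $S''$ this element lies in $\Omega(S'')$, so it equals $f$. The map $L_{S'}\to L_{S''}$ is injective, since the elements of $\Sigma$ act injectively on $L_S[\xi]$. Hence $y_m=\pi u^{-1}f$ already over $S'$. As $\pi(1)=\kappa(gf)=1$, we may put $\xi=1$, and we find $gf\in G^+(S)f$.

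The last assertion now follows from Lemma \ref{lem: formal}(1).
\end{proof}
\end{theorem}

\section{The groups of a hermitian cubic norm structure}\label{sec: herm}

Now $\J$ is any well behaved hermitian cubic norm structure over $K/R$.

\subsection{Descent}
The structure $\J_K$ over $(K\otimes K)/K$ is split, and $L_K=\LL(\B_K)$ by Remark \ref{rem: projective}. By Lemma \ref{lem: model} and faithful flatness, $L$ is a Lie algebra. Write $\tilde G^\pm$ and $\tilde G$ for the functors on $K$-algebras that Section \ref{sec: split} attaches to $\J_K$.

\begin{construction}
For an $R$-algebra $S$, define
\[G^+(S)=\{g\in\Aut_S(L_S):g\otimes 1\in\tilde G^+(S\otimes K)\},\qquad G^-(S)=\omega G^+(S)\omega.\]
These groups are functorial in $S$. Unitriangular automorphisms and their labels are defined as before.
\end{construction}

\begin{lemma}\label{lem: descent}
The label is an isomorphism $G^+(S)\to U(S)$.
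\begin{proof}
For an $R$-module $M$, let $\sigma$ act on $M\otimes K$ by conjugating the second factor. Its fixed points form $M$: if $\sigma m=m$ and $\alpha+\bar\alpha=1$, then $m=\alpha m+\sigma(\alpha m)\in M$. So $G^+(S)$ is identified with the set of elements of $\tilde G^+(S\otimes K)$ that commute with $\sigma$.

The map $\sigma$ is a semilinear automorphism of the extended hermitian cubic norm structure, and it interchanges the idempotents $t$ and $\bar t$. By Remark \ref{rem: symmetry}, it normalizes $\tilde G^+(S\otimes K)$. If $g$ has label $(x,y)$, then $\sigma g\sigma$ has label $(\sigma x,\sigma y)$. By Lemma \ref{lem: label}, $g$ thus commutes with $\sigma$ exactly when its label lies in $U(S)$.
\end{proof}
\end{lemma}

\subsection{Main theorem}
The following statement contains Theorem (A).

\begin{theorem}\label{thm: main}
The group functors $G^\pm$ are isomorphic to $U$. For every $R$-algebra $S$, with $G(S)=\langle G^+(S),G^-(S)\rangle$, the following hold.
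\begin{enumerate}
\item The map $\ad$ is an isomorphism $(L_{\pm1}\oplus L_{\pm2})_S\to\Lie(G^\pm)(S)$.
\item $G^\pm(S)=\{1+g_1+g_2+g_3+g_4\in G(S):g_i\text{ has degree }\pm i\}$.
\item $\Lie(G)(S)=\ad L_S$, and $[\Lie(G)(R),\Lie(G)(R)]=\Lie(G)(R)\cong L$.
\end{enumerate}
\begin{proof}
Conjugation by $\omega$ interchanges $G^+$ and $G^-$, so it suffices to treat the sign $+$. The first assertion is Lemma \ref{lem: descent}.

(1) In the split case, $\exp(\eta z)=1+\eta\ad z$ for $z$ in a root space. Hence $1+\eta\ad(x_+-\ell_\mu^+)$ lies in $G^+(S[\eta])$ for all $x\in\B_S$ and $\mu\in\mathcal{S}_S$. Its label is $(\eta x,\eta\mu)$. These labels are distinct and form the kernel of $U(S[\eta])\to U(S)$, so (1) follows from Lemma \ref{lem: descent}.

(2) Elements of $G^+(S)$ are unitriangular. Conversely, if $g\in G(S)$ is unitriangular, then so is $g\otimes1\in\tilde G(S\otimes K)$. Theorem \ref{thm: split} gives $g\otimes 1\in\tilde G^+(S\otimes K)$, that is, $g\in G^+(S)$.

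(3) The products $(1+\eta\ad z)g$ with $z\in L_S$ and $g\in G(S)$ form a group, which contains $G^\pm(S[\eta])$ by (1). Hence $\Lie(G)(S)\subset\ad L_S$. Conversely, the $z\in L_S$ with $\ad z\in\Lie(G)(S)$ form a $G(S)$-stable additive group $M$, which contains $(L_i)_S$ for $i\ne0$. Let $x,y\in\B_S$. Since the trace is surjective, there is a $g\in G^+(S)$ with $g_1=\ad x_+$. The degree $0$ component of $gy_-\in M$ is $[x_+,y_-]$. So $[x_+,y_-]\in M$, and $M=L_S$.

It remains to see that $L$ is perfect and has trivial center. Both can be checked in $L_K$. There $[h,x_\pm]=\pm x_\pm$, so the generators are brackets and a central element has no components of degree $\pm1$. Such an element is an endomorphism of $(L_1\oplus L_{-1})_K$ that acts as $0$, so it is $0$.
\end{proof}
\end{theorem}

\end{document}
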